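\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array,titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
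\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\graph}{graph}

\title{Smooth deformations of Lagrangian $Q$-submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cueca and Schnitzer attached to a Lagrangian $NQ$-submanifold an $L_\infty$-algebra that governs its formal deformations, and also its smooth deformations when the submanifold is wide. We enlarge this algebra by an acyclic complex so that the Maurer--Cartan equation becomes quadratic, its solutions are exactly the small smooth deformations, and gauge equivalence is exactly isotopy by $Q$-exact Hamiltonians. No wideness, analyticity or compactness is needed. The result holds on $\bZ$-graded symplectic manifolds of any degree, for which we prove a Weinstein neighbourhood theorem. For compact body and non-zero degree, a canonical differential graded Lie algebra describes the large deformations as well. In the compact transitive $\bN$-graded case we obtain a finite-dimensional Kuranishi model, and with it rigidity and stability theorems.
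\end{abstract}

\tableofcontents

\section{Introduction}

Coisotropic submanifolds, Dirac structures with support and boundary conditions for AKSZ sigma models are instances of a single notion: a Lagrangian $Q$-submanifold $\cL$ of a graded symplectic $Q$-manifold $\cM$ \cite{AKSZ,Roy}. Cueca and Schnitzer \cite{CS} developed the deformation theory of $\cL$ when $\cM$ is $\bN$-graded of degree $n\geq1$. Their main result is that an $L_\infty$-structure on the functions of $\cL$ controls the \emph{formal} deformations, up to flows of $Q$-exact Hamiltonians. If $\cL$ is \emph{wide}, meaning that it has the same body as $\cM$, this algebra also controls the smooth deformations.

Once the body is allowed to move, their algebra sees only the Taylor series of $Q$ along $\cL$, and this is not enough. All its brackets can vanish while the moduli space is an arbitrary closed subset of $\bR^k$ containing the origin (Example \ref{ex:flat}). In this paper we treat the smooth problem in general. Our results are the following.
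\begin{itemize}
\item Weinstein's Lagrangian neighbourhood theorem holds for $\bZ$-graded symplectic manifolds of every degree $n\in\bZ$, see Theorem \ref{thm:weinstein}.
\item For every Lagrangian $Q$-submanifold there is an $L_\infty$-algebra $\fw$, quasi-isomorphic to that of \cite{CS}, whose Maurer--Cartan elements and gauge paths are exactly the small smooth deformations and the trivial isotopies between them. This is our main result, see Theorem \ref{thm:main}.
\item If $n\neq0$ and the body of $\cL$ is compact, a differential graded Lie algebra (dgLa) that involves no choices describes all marked deformations of $\cL$, however large, see Theorem \ref{thm:global}.
\item For a compact transitive Lagrangian $NQ$-submanifold, the smooth problem reduces to a map $H^n\to H^{n+1}$ between finite-dimensional cohomology groups, see Theorem \ref{thm:kur}.
\end{itemize}

\subsection*{Earlier work.}
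The smooth problem has mostly been studied for $n=1$, that is, for coisotropic submanifolds, where the $L_\infty$-algebra goes back to \cite{OP,CF}. Sch\"atz and Zambon proved that its Maurer--Cartan series converges for fibrewise entire Poisson structures \cite{SZ1}, and they compared gauge and Hamiltonian equivalence in \cite{SZ2}. Analyticity plays the same role in Ji's work on subbundles supported on a submanifold \cite{Ji}. Dirac structures with full support, which are wide, are treated in \cite{GMS}.

The result closest to ours is due to Sch\"atz \cite{Sch1,Sch2}. For an arbitrary Poisson structure, he identifies the moduli space of coisotropic sections with a special class of Maurer--Cartan elements of the BFV-complex, the geometric ones, modulo an adapted gauge equivalence. Theorem \ref{thm:main} covers every degree. For $n\neq0$, and so already for $n=1$, it uses all Maurer--Cartan elements and the ordinary gauge relation, and it gives a bijection before passing to the quotient.

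\subsection*{The $L_\infty$-algebra and deformations.}
Write $Q=\{\theta,\cdot\}$ and identify $\cM$ with $T^*[n]\cL$. The graph of $\D f$ is a $Q$-submanifold when $\theta(q,\partial f/\partial q)=0$, and the Maurer--Cartan series of \cite{CS} is the Taylor expansion of this equation. Instead of expanding, we take the translates $\Theta(t)=\theta(q,p+t\,\partial f/\partial q)$ as additional unknowns. The problem becomes
\[
\partial_t\Theta+\{f,\Theta\}=0,\qquad \Theta(0)=\theta,\qquad \Theta(1)|_\cL=0,
\]
which is quadratic in $(f,\Theta)$. We show that this system arises as the Maurer--Cartan equation of an $L_\infty$-algebra $\fw$ with the correct homotopy type and with no new gauge parameters. The outcome is:
\begin{center}
\begin{tabular}{|c|}
\hline
The $L_\infty$-algebra $\fw$ controls the small \emph{smooth} deformations of any Lagrangian\\
$Q$-submanifold, up to isotopies generated by $Q$-exact Hamiltonians.\\
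\hline
\end{tabular}
\end{center}
For $n=0$ one restricts to graphs lying in a fixed neighbourhood of the zero section, as in ordinary symplectic geometry.

Several of our tools are borrowed. The algebra $\fw$ is obtained by a change of variables from Voronov's derived bracket constructions \cite{Vor1,Vor2}. The dgLa of Theorem \ref{thm:global} is a homotopy fibre. With polynomial paths, homotopy fibres are a standard device of formal deformation theory \cite{FM,BM}, and their relation to derived brackets is known \cite{Vor2,Ban}; we show that smooth paths capture the actual deformations. Our proof of Weinstein's theorem adapts the method of Euler-like vector fields \cite{BLM,Mei}, and related normal forms appear in \cite{CS,JS,Schw}. Theorem \ref{thm:kur} follows the method of Kuranishi \cite{Kur}.

\subsection*{Applications and further directions.}
The extension to $\bZ$-graded manifolds, which includes the degrees $-1$ and $0$ of the BV and BFV formalisms, was proposed in \cite{CS}. For compact transitive $\cL$, we find that $H^n=0$ implies rigidity and that $H^{n+1}=0$ implies stability under perturbations of $Q$. Example \ref{ex:unstable} shows that stability fails without transitivity.

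Two limitations should be stated. In general $\fw$ has infinitely many brackets, although only three of them enter the Maurer--Cartan and gauge equations; the dgLa has two brackets, but it classifies marked deformations. Also, we do not treat Lagrangian structures up to homotopy.

\section{Preliminaries on $\bZ$-graded manifolds}

This section fixes the geometric conventions. Those on $L_\infty$-algebras are in Appendix \ref{app}.

\subsection{Graded manifolds and flows.}
We use $\bZ$-graded manifolds in the sense of \cite{Vys}. There are finitely many local coordinates. A homogeneous function is a formal power series in the coordinates of non-zero degree, with coefficients smooth in those of degree zero. The $\bN$-manifolds of \cite{CS} are the case without negative degrees. We write $|\cM|$ for the body, $C_\cM$ for the functions and $\cM|_U$ for the restriction to an open set $U\subseteq|\cM|$. Submanifolds are closed and embedded. Partitions of unity, the inverse function theorem, adapted coordinates, extension of functions, Cartan calculus and the Poincar\'e lemma are available \cite{Vys}. A family is smooth if it is jointly smooth in the point and the parameters.

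A time-dependent vector field $X_t$ of degree zero induces a vector field on the body, its \emph{symbol}. The flow of $X_t$ is defined by $\partial_t\phi_t^*=\phi_t^*\circ X_t$ and $\phi_0=\mathrm{id}$. It exists wherever the flow of the symbol does, it is unique, and it depends smoothly on parameters. Indeed, once the flow on the body is known, the remaining coefficients of the pulled-back coordinates solve linear inhomogeneous ODEs, order by order in the graded variables. See \cite{SV} for the general theory.

We denote by $\cE$ the Euler vector field of the grading. A closed form $\beta$ of degree $k\neq0$ has the primitive $\frac1k\iota_\cE\beta$ \cite{Roy}.

\subsection{Symplectic $Q$-manifolds and Lagrangian submanifolds.}
Let $\omega$ be a symplectic form of degree $n\in\bZ$ on $\cM$. As in \cite{CS}, we put $\iota_{X_H}\omega=\D H$ and $\{H,G\}=X_H(G)$. On $\pi\colon T^*[n]\cL\to\cL$ we use $\omega_\can=-\D\tau$, where $\tau=\sum p_i\D q^i$. A \emph{symplectic $Q$-manifold} is a triple $(\cM,\omega,\theta)$ with $\theta\in C^{n+1}_\cM$ and $\{\theta,\theta\}=0$, and we set $Q=X_\theta$. See Remark \ref{rem:ham} for why this is no restriction.

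Constants need attention in two degrees. For a graded manifold $\cN$ we define its \emph{potentials} by
\[
\tC_\cN=\begin{cases}
C_\cN & n\neq0,-1,\\
C_\cN/\{\text{locally constant functions}\} & n=-1,\\
\text{global sections of the sheaf }C_\cN/\bR & n=0.
\end{cases}
\]
Potentials differ from functions only in degree zero. They can be pulled back and have differentials, and on $\cM$ they have Hamiltonian vector fields and Poisson brackets. For every $n$, the map $\D$ is a bijection from $\tC^n_\cN$ onto the closed $1$-forms of degree $n$, and it is injective on $\tC^{n+1}_\cN$.

A submanifold $j\colon\cL\hookrightarrow\cM$ with vanishing ideal $\cI$ is \emph{Lagrangian} if $j^*\omega=0$ and its total dimension is half that of $\cM$. Take coordinates $(q,y)$ with $\cI=\langle y\rangle$. Suppressing indices, we have
\begin{equation}\label{eq:blocks}
\omega=A\,\D q\,\D q+B\,\D y\,\D q+C\,\D y\,\D y,\qquad A\in\cI,\quad B\text{ invertible along }\cL.
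\end{equation}
Inverting the matrix of $\omega$ shows that this definition agrees with the coisotropic one in \cite{CS}. By \eqref{eq:blocks}, a vector field $X$ along $j$ is tangent to $\cL$ if and only if $j^*\iota_X\omega=0$. In particular $X_H$ is tangent if and only if $\D j^*H=0$. It follows that the kernel of $j^*\colon\tC_\cM\to\tC_\cL$ is closed under the Poisson bracket. It also follows that $\cL$ is a \emph{$Q$-submanifold}, meaning that $Q$ is tangent to it, if and only if $j^*\theta=0$ in $\tC_\cL$.

\subsection{Isotopies and trivial deformations.}
A \emph{Lagrangian isotopy} $\cL_s$, $s\in[0,1]$, is given by a smooth family of Lagrangian embeddings $j_s\colon\cL\to\cM$ whose trace is a submanifold of $\cM\times[0,1]$. We identify families with the same trace. The pull-back of $\omega$ to $\cL\times[0,1]$ is closed and vanishes on the slices. It therefore equals $\D s\wedge\D\nu_s$ for a unique $\nu_s\in\tC^n_\cL$, the \emph{velocity}.

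We say that $H_s\in\tC^n_\cM$ \emph{generates} the isotopy if $\partial_s+X_{H_s}$ is tangent to the trace. The tangency criterion, applied to $\partial_sj_s-X_{H_s}\circ j_s$, gives
\begin{equation}\label{eq:gen}
H_s\text{ generates }\cL_s\quad\Longleftrightarrow\quad j_s^*H_s=\nu_s .
\end{equation}

\begin{definition}
An isotopy of Lagrangian $Q$-submanifolds is a \emph{trivial deformation} if it is generated by $Q(h_s)$ for a smooth curve $h_s\in C^{n-1}_\cM$.
\end{definition}

If $|\cL|$ is compact, we can cut off $h_s$ away from the trace. The condition then says that a global flow of $X_{Q(h_s)}$ carries $\cL_0$ onto $\cL_s$. This is the notion of \cite[\S4.3]{CS}, read as an equality of submanifolds.

\section{Lagrangian tubular neighbourhoods in every degree}

The tubular neighbourhoods of \cite{CS} are built by induction along the tower of an $\bN$-manifold. There is no such tower when negative degrees occur, so we use Euler-like vector fields instead.

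\subsection{Euler-like vector fields.}
Let $j\colon\cL\hookrightarrow\cM$ be a submanifold with ideal $\cI$. A degree zero vector field $R$ defined near $\cL$ is \emph{Euler-like} if $R(C_\cM)\subseteq\cI$ and $R(u)-u\in\cI^2$ for all $u\in\cI$. In adapted coordinates this means
\[
R=R_\lin+\sum a^i\partial_{q^i}+\sum b^k\partial_{y^k},\qquad R_\lin=\sum y^k\partial_{y^k},\quad a^i\in\cI,\quad b^k\in\cI^2 .
\]
Such vector fields exist by a partition of unity.

\begin{lemma}\label{lem:euler}
If $R$ is Euler-like, then around each point of $|\cL|$ there are adapted coordinates in which $R=R_\lin$.
\end{lemma}

\begin{proof}
We follow \cite{BLM}. Let $R_t$ be the pull-back of $R$ by $(q,y)\mapsto(q,ty)$. By Hadamard's lemma,
\[
W_t=t^{-1}(R_t-R_\lin)=\sum t^{-1}a^i(q,ty)\partial_{q^i}+\sum t^{-2}b^k(q,ty)\partial_{y^k}
\]
is smooth up to $t=0$ and vanishes along $\cL$. Near the given point its flow $\phi_t$ therefore exists for $t\in[0,1]$ and fixes $\cL$. From $t\,\partial_tR_t=[R_\lin,R_t]$ we get $\partial_tR_t=-[W_t,R_t]$. Hence $\phi_t^*R_t$ is constant, and $\phi_1^*R=R_\lin$.
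\end{proof}

Shrink each such chart to the product of a domain in $q$ and a ball in the degree zero $y$-coordinates. On the union of these charts, the flow $\mu_t$ of $R$ at time $\log t$ is defined for $0<t\leq1$, and in each chart $\mu_t(q,y)=(q,ty)$. So $\mu_t$ extends smoothly to $t=0$, where it equals $j\circ\varpi$ for a retraction $\varpi$ onto $\cL$.

\subsection{The neighbourhood theorem.}
The body of $T^*[n]\cL$ is a vector bundle over $|\cL|$. Its fibre coordinates are the momenta of the degree $n$ coordinates of $\cL$.

\begin{theorem}\label{thm:weinstein}
Let $j\colon\cL\hookrightarrow(\cM,\omega)$ be a Lagrangian submanifold of a $\bZ$-graded symplectic manifold of degree $n\in\bZ$. There are an open disc bundle $U\subseteq|T^*[n]\cL|$ and a symplectic open embedding
\[
\Psi\colon (T^*[n]\cL)|_{2U}\to\cM\qquad\text{with}\qquad\Psi\circ0_\cL=j.
\]
If $n\neq0$, one can take $U$ to be the whole of $|T^*[n]\cL|$.
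\end{theorem}

\begin{proof}
Choose an Euler-like vector field $R_0$, with scalings $\mu_t$. Since $R_0$ vanishes along $\cL$, the form
\[
\beta=\int_0^1t^{-1}\mu_t^*\iota_{R_0}\omega\,\D t
\]
is smooth, and $\D\beta=\omega-\mu_0^*\omega=\omega$. Define $R$ by $\iota_R\omega=\beta$.

We claim that $R$ is Euler-like. Work in a chart that linearises $R_0$, and let $J$ be the module $\cI^2\D q+\cI\,\D y$. By \eqref{eq:blocks}, $\iota_{R_0}\omega$ is the sum of an element of $J$ and a combination of the $\D q$ with coefficients linear in $y$. The integral above preserves $J$ and fixes the second summand, so $\iota_{R-R_0}\omega\in J$. By non-degeneracy, $R-R_0=a\,\partial_q+b\,\partial_y$ with $a,b\in\cI$. Modulo $\cI^2$, the $\D q$-component of $\iota_{R-R_0}\omega$ is $bB$ up to signs. Hence $b\in\cI^2$, which proves the claim.

Now use charts that linearise $R$, and let $\varpi$ be the retraction defined by $R$. The form $\beta$ satisfies $L_R\beta=\beta$ and has coefficients in $\cI$. Thus $\beta=-\sum p_i\,\D q^i$ with each $p_i$ linear in $y$. So $-\beta$ defines a map $\Phi$ from a neighbourhood of $\cL$ to $T^*[n]\cL$, covering $\varpi$, with $\Phi^*\tau=-\beta$. It satisfies $\Phi^*\omega_\can=\omega$, and is therefore a local diffeomorphism. Since $\Phi\circ j=0_\cL$, it restricts to a diffeomorphism between neighbourhoods of $\cL$. Its inverse gives $\Psi$.

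For $n\neq0$ it remains to embed $T^*[n]\cL$ symplectically into a given neighbourhood of the zero section, fixing that section. Choose a fibre metric on the body for which the neighbourhood contains the discs of radius $3$. The fibrewise Euler field $R_\lin=\sum p_i\partial_{p_i}$ and the field $\cE/n$ both satisfy $L_X\omega_\can=\omega_\can$. Hence $R_\lin=\cE/n+X_H$ for a function $H$ of degree $n$. Take a degree zero function $\chi$ equal to $1$ inside radius $1$ and to $0$ outside radius $2$, and set
\[
R'=\cE/n+X_{\chi H}.
\]
Both $H$ and the symbol of $\cE$ vanish on the body. So the symbol of $R'$ is $\chi$ times the radial field, and the flow $\phi_r$ of $R'$ is complete. Moreover $\phi_r^*\omega_\can=e^r\omega_\can$.

On the discs of radius $e^r$, $r\geq0$, consider fibrewise multiplication by $e^{-r}$ followed by $\phi_r$. This is a symplectic open embedding with image inside radius $2$. These embeddings extend one another, because $R'=R_\lin$ inside radius $1$, and for $r=0$ we get the identity. Their union is the required embedding.
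\end{proof}

\begin{remark}\label{rem:ham}
Every symplectic homological vector field $Q$ tangent to $\cL$ has the form $X_\theta$ with $\{\theta,\theta\}=0$ near $\cL$. For $n\neq-1,-2$ this holds on all of $\cM$ for degree reasons. For $n=-1$, the closed form $\iota_Q\omega$ pulls back to zero on $\cL$, so it is exact on a tubular neighbourhood. For $n=-2$, the locally constant function $\{\theta,\theta\}$ vanishes on $\cL$.
\end{remark}

\section{Smooth deformations of Lagrangian $Q$-submanifolds}

Let $j\colon\cL\hookrightarrow(\cM,\omega,\theta)$ be a Lagrangian $Q$-submanifold. Fix $\Psi$ and $U$ as in Theorem \ref{thm:weinstein}, with $U$ the whole body if $n\neq0$. In \S\S\ref{sec:eq}--\ref{sec:mc} we replace $\cM$ by this tubular neighbourhood. When $|\cL|$ is compact, this does not change which isotopies of graphs are trivial.

\subsection{The deformation equation.}\label{sec:eq}
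Let $\fg$ be the graded Lie algebra of potentials on $(T^*[n]\cL)|_U$, shifted by $n$. We write $[\cdot,\cdot]$ for its bracket, so that $\theta\in\fg^1$. Through $\pi^*$ it contains the abelian subalgebra $\fa=\tC_\cL[n]$. The kernel of the projection $P=0_\cL^*\colon\fg\to\fa$ is a subalgebra, and hence
\begin{equation}\label{eq:V}
P[x,y]=P[Px,y]+P[x,Py].
\end{equation}
The derived brackets $P[\cdots[\theta,f_1],\dots,f_k]$ make $\fa$ an $L_\infty$-algebra \cite{Vor1}, with generating series $Pe^{-\ad f}\theta$. In the $\bN$-graded case with $n\geq1$, it is the algebra of \cite[\S4.1]{CS} in the symmetric convention.

For $f\in\fa^0$, let $T_f$ be the time-one flow of $-X_{\pi^*f}$. It is the fibrewise translation by $\D f$. Call $f$ \emph{admissible} if the body of $\graph(\D f)$ lies in $U$. \emph{For $n\neq0$ every $f$ is admissible.} For admissible $f$ put
\[
\theta_f=T_f^*\theta\in\fg^1,\qquad F(f)=P\theta_f\in\fa^1,\qquad D_fu=P[\theta_f,u]\quad(u\in\fa).
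\]
A section of $T^*[n]\cL$ is Lagrangian exactly when it is a closed $1$-form, that is, when it equals $\D f$ for a unique $f\in\fa^0$. By a \emph{small deformation} of $\cL$ we mean a $Q$-submanifold $\graph(\D f)$ with $f$ admissible. The next lemma does not use that $P\theta=0$.

\begin{lemma}\label{lem:HJ}
Let $f$ be admissible.
\begin{enumerate}
\item $\graph(\D f)$ is a $Q$-submanifold if and only if $F(f)=0$.
\item A smooth curve $f_s$ of admissible zeros of $F$ defines a trivial deformation if and only if $\dot f_s=D_{f_s}\lambda_s$ for a smooth curve $\lambda_s\in\fa^{-1}$.
\item The derivative of $F$ at $f$ is $D_f$. Moreover $D_fF(f)=0$ and $D_f^2u=-P[F(f),[\theta_f,u]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph is the image of $T_f\circ0_\cL$, and $F(f)$ is the pull-back of $\theta$ by this map. This gives (a).

The isotopy $j_s=T_{f_s}\circ0_\cL$ is generated by $-\pi^*\dot f_s$, so its velocity is $-\dot f_s$. Since $P\theta_{f_s}=0$, identity \eqref{eq:V} gives
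\[
j_s^*Q(h)=P[\theta_{f_s},T_{f_s}^*h]=D_{f_s}(j_s^*h).
\]
Now (b) follows from \eqref{eq:gen}: take $\lambda_s=-j_s^*h_s$ in one direction and $h_s=-\pi^*\lambda_s$ in the other.

The derivative of $\theta_f$ in the direction $v$ is $-[v,\theta_f]=[\theta_f,v]$. The two identities in (c) come from applying \eqref{eq:V} to $[\theta_f,\theta_f]=0$ and to $[\theta_f,[\theta_f,u]]=0$.
\end{proof}

\subsection{The $L_\infty$-algebra of smooth deformations.}
Let $\fr$ be the space of forms $x(t)+\D t\,y(t)$ on $[0,1]$, where $x$ and $y$ are smooth curves in $\fg^{\geq1}$ and $x(0)=0$. If $n=0$, we require $x(t)$ and $y(t)$ to be defined over $(2-t)U$. On such forms $\D$ denotes the differential in $t$, and evaluation at a value of $t$ includes setting $\D t=0$. With the differential $\D+[\theta,\cdot]$, the space $\fr$ is a dgLa. It is acyclic, with contracting homotopy
\begin{equation}\label{eq:K}
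K(x+\D t\,y)=\int_0^ty .
\end{equation}
Put $\fw=\fa\oplus\fr[1]$. Because the coefficients of $\fr$ have degree at least one,
\[
\fw^{-1}=\fa^{-1},\qquad\fw^0=\fa^0\oplus\{\text{curves }x\text{ in }\fg^1\text{ with }x(0)=0\}.
\]
Write $u=u_-+u_+$ for the splitting $\fa=\fa^{<0}\oplus\fa^{\geq0}$. We define brackets on $\fw$ by their generating series, in the sense of Appendix \ref{app}. For $w=(f,\zeta)$, set
\[
\Theta=\theta+\zeta,\qquad\alpha=Pe^{-\ad f_-}\Theta(1),
\]
and define
\begin{equation}\label{eq:F}
\cF(w)=\Big(\alpha,\ \ \D\Theta+\tfrac12[\Theta,\Theta]+[\D t\,f_+-t\,\alpha_+,\Theta]\Big).
\end{equation}

\begin{proposition}\label{prop:Linfty}
Formula \eqref{eq:F} defines an $L_\infty$-structure on $\fw$, and
\[
f\longmapsto\big(f,\ e^{-t\ad f_+}\theta-\theta\big)
\]
is an $L_\infty$-quasi-isomorphism $\fa\to\fw$.
\end{proposition}

\begin{proof}
We start from a simpler structure on the same space, a variant of the one in \cite{Vor2}. Denote its variables by $f$ and $Z=\theta+\zeta$, and set
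\begin{equation}\label{eq:F0}
\delta f=-Pe^{-\ad f}Z(1),\qquad\delta Z=-\D Z-\tfrac12[Z,Z].
\end{equation}
We have $\delta^2Z=0$ because $\fr$ is a dgLa. Let $V=e^{-\ad f}Z(1)$, so that $\delta f=-PV$. As $\fa$ is abelian,
\[
\delta V=-\tfrac12[V,V]-[\delta f,V]=-\tfrac12[V,V]+[PV,V].
\]
By \eqref{eq:V}, $P[V,V]=2P[PV,V]$, and so $\delta^2f=-P\delta V=0$. There are no constant terms, since $P\theta=0$ and $[\theta,\theta]=0$. Hence \eqref{eq:F0} is an $L_\infty$-structure. It contains $\fa$ as the subalgebra $\zeta=0$. The quotient complex $\fr[1]$ is acyclic, so the inclusion is a quasi-isomorphism.

Now keep $f$ and substitute
\[
\Theta=e^{-t\ad f_+}Z .
\]
We have $[\fa^{\geq0},\fg^{\geq1}]\subseteq\fg^{\geq1}$ and $\Theta(0)=\theta$, so $\Theta-\theta$ again takes values in $\fr$. The substitution fixes the origin and is formally invertible, with inverse $Z=e^{t\ad f_+}\Theta$. In the new variables,
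\[
\delta f=-Pe^{-\ad f_-}\Theta(1)=-\alpha .
\]
The odd derivation $\delta+\D$ sends $Z$ to $-\frac12[Z,Z]$, and it sends $tf_+$ to $\D t\,f_+-t\alpha_+$. Using once more that $\fa$ is abelian, we get
\[
(\delta+\D)\Theta=-\tfrac12[\Theta,\Theta]-[\D t\,f_+-t\alpha_+,\Theta].
\]
Thus $\delta w=-\cF(w)$. So \eqref{eq:F} is an $L_\infty$-structure isomorphic to \eqref{eq:F0}, and the isomorphism turns the inclusion of $\fa$ into the stated map.
\end{proof}

\begin{remark}
Suppose that $\cM$ is $\bN$-graded and $n\geq1$. Then $\fg$ vanishes below degree $-n$, and each factor $\ad f_-$ lowers the degree. Hence, for $m\geq0$, the $k$-th bracket of $\fw$ vanishes on arguments of degree at most $m$ as soon as $k>m+n+2$. For $n=1$ the degrees are bounded, so $\fw$ has only finitely many brackets.
\end{remark}

\subsection{Maurer--Cartan elements and gauge equivalence.}\label{sec:mc}
The substitution above was only formal. On the Maurer--Cartan elements of $\fw$, a differential equation now produces the true translate of $\theta$ in place of its Taylor series.

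\begin{theorem}\label{thm:main}
Let $\cL$ be a Lagrangian $Q$-submanifold of a $\bZ$-graded symplectic $Q$-manifold of degree $n\in\bZ$.
\begin{enumerate}
\item The Maurer--Cartan equation of $\fw$ involves only its first two brackets, and the gauge equation only its first three.
\item The map $(f,x)\mapsto\graph(\D f)$ is a bijection from the Maurer--Cartan elements with $f$ admissible onto the small deformations of $\cL$. For $n\neq0$, these are all the Maurer--Cartan elements.
\item Under this bijection, gauge paths correspond exactly to trivial deformations.
\end{enumerate}
In particular, for $n\neq0$,
\[
\frac{\{\text{Maurer--Cartan elements of }\fw\}}{\text{gauge equivalence}}\ \cong\
\frac{\{\text{small deformations of }\cL\}}{\text{trivial deformations through small ones}}.
\]
For $n=0$ the same holds with admissible elements and paths on the left.
\end{theorem}

\begin{proof}
Let $w=(f,x)\in\fw^0$ and $\Theta=\theta+x$. Then $f_-=0$ and $\alpha=\alpha_+=P\Theta(1)$. So
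\[
\cF(w)=\Big(P\Theta(1),\ \ \tfrac12[\Theta,\Theta]-t[P\Theta(1),\Theta]+\D t\,\big(\partial_t\Theta+[f,\Theta]\big)\Big),
\]
which is quadratic in $w$. It vanishes if and only if
\begin{equation}\label{eq:MC}
\partial_t\Theta+[f,\Theta]=0,\qquad[\Theta,\Theta]=0,\qquad P\Theta(1)=0 .
\end{equation}

Let $f$ be admissible. The curve $\Theta(t)=T_{tf}^*\theta$ solves the first equation with $\Theta(0)=\theta$. It is the only solution. Indeed, for any solution and fixed $t$, the curve
\[
r\mapsto T_{(t-r)f}^*\Theta(r),\qquad0\leq r\leq t,
\]
has derivative zero. For $n=0$ this curve is defined over $(2-t)U$, because $(2-t)U+(t-r)U\subseteq(2-r)U$ by convexity. The second equation in \eqref{eq:MC} then holds automatically, and the third reads $F(f)=0$. Lemma \ref{lem:HJ}(a) now gives (b). The formula for $\Theta$ also shows that smooth curves correspond to smooth curves.

A gauge parameter is an element $\lambda\in\fw^{-1}=\fa^{-1}$. Let $\epsilon$ be a scalar of degree one and replace $f$ by $f+\epsilon\lambda$. The negative part is now $\epsilon\lambda$, so $\alpha$ becomes $P\Theta(1)-\epsilon v$, where $v=P[\lambda,\Theta(1)]\in\fa^0$. We still have $\alpha=\alpha_+$. Therefore
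\[
\cF(w+\epsilon\lambda)=\cF(w)-\epsilon\,\big(v,\,-t[v,\Theta]\big),
\]
and the gauge equation is
\[
\partial_sf=v,\qquad\partial_s\Theta=-t[v,\Theta].
\]
It has order at most three in $(w,\lambda)$, which completes the proof of (a).

Along a curve of admissible Maurer--Cartan elements we have $\Theta_s(t)=T_{tf_s}^*\theta$, so the second gauge equation follows from the first. As $\lambda_s$ and $\theta_{f_s}$ are both odd, the first reads $\dot f_s=P[\theta_{f_s},\lambda_s]=D_{f_s}\lambda_s$. Lemma \ref{lem:HJ}(b) gives (c).
\end{proof}

If $\cL$ is a wide $NQ$-submanifold, then $T_f^*\theta=e^{-\ad f}\theta$ is a finite sum, and eliminating $\Theta$ recovers the smooth results of \cite[\S\S4.2--4.3]{CS}.

\begin{remark}[Simultaneous deformations]
Drop the condition $x(0)=0$ from the definition of $\fr$. The same computation shows that \eqref{eq:F} is still an $L_\infty$-structure. In \eqref{eq:MC} the initial value $\theta'=\Theta(0)$ is now free. The admissible Maurer--Cartan elements are thus the pairs $(\theta',f)$ for which $[\theta',\theta']=0$ and $X_{\theta'}$ is tangent to $\graph(\D f)$. This removes the wideness assumption from the description of simultaneous deformations in \cite[\S4.4]{CS}.
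\end{remark}

\subsection{Large deformations.}
We now return to the whole of $\cM$, and assume that $n\neq0$ and that $|\cL|$ is compact.

\begin{definition}
A \emph{marked deformation} of $\cL$ is a Lagrangian isotopy $\cL_t$ such that $\cL_0=\cL$ and $\cL_1$ is a $Q$-submanifold. Equivalence of marked deformations is generated by the smooth families $\cL_{t,s}$ of marked deformations for which $s\mapsto\cL_{1,s}$ is a trivial deformation.
\end{definition}

Let $\fp$ consist of the forms $x(t)+\D t\,y(t)$ with values in $C_\cM[n]$, with compact support in $|\cM|\times[0,1]$ and with $x(0)=0$. Smooth curves in $\fp$ are required to have a common compact support. With the differential $\D+Q$, the space $\fp$ is a dgLa, and \eqref{eq:K} contracts it. Consider the sub-dgLa
\[
\fh=\{x+\D t\,y\in\fp\ :\ j^*x(1)=0\text{ in }\tC_\cL\}.
\]
For $\xi=x+\D t\,y\in\fh^1$, let $\phi_t$ be the flow of $X_{y(t)}$ and put $\cL^\xi_t=\phi_t^{-1}(\cL)$.

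\begin{theorem}\label{thm:global}
Let $n\neq0$ and let $|\cL|$ be compact.
\begin{enumerate}
\item The dgLa $\fh$ is connected to $\fa$ and $\fw$ by $L_\infty$-quasi-isomorphisms.
\item The map $\xi\mapsto y$ identifies the Maurer--Cartan elements of $\fh$ with the compactly supported curves in $C^n_\cM$ for which $\phi_1^{-1}(\cL)$ is a $Q$-submanifold.
\item A smooth curve $\xi_s$ of Maurer--Cartan elements is a gauge path if and only if $s\mapsto\cL_1^{\xi_s}$ is a trivial deformation.
\item The map $\xi\mapsto(\cL^\xi_t)_t$ induces a bijection from gauge classes of Maurer--Cartan elements onto equivalence classes of marked deformations.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Define $\fp_\loc$ and $\fh_\loc$ in the same way, with coefficients in $\fg$ and no support condition. The map $\xi\mapsto j^*x(1)$ gives an exact sequence of complexes $0\to\fh\to\fp\to\fa\to0$, where surjectivity uses the compactness of $|\cL|$. There is a similar sequence for $\fh_\loc$. Pull-back by $\Psi$ maps the first sequence to the second and is the identity on $\fa$. The middle terms are acyclic, so $\fh\to\fh_\loc$ is a quasi-isomorphism of dgLas.

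Formula \eqref{eq:F0} also defines an $L_\infty$-structure on $\fa\oplus\fp_\loc[1]$. It contains $\fa$ and $\fh_\loc[1]$ as subalgebras. The quotient complexes are $\fp_\loc[1]$ and a cone of the identity of $\fa$, and both are acyclic. Together with Proposition \ref{prop:Linfty}, this proves (a).

(b) With $Z=\theta+x$, the Maurer--Cartan equation says that $[Z,Z]=0$ and $\partial_tZ+[y,Z]=0$. The second equation is equivalent to $\phi_t^*Z(t)=\theta$. It determines $x$ from $y$ and implies the first. The condition $j^*x(1)=0$ becomes $(\phi_1^{-1}\circ j)^*\theta=0$.

(c) Write $\D_\xi=\D+Q+[\xi,\cdot]$. By (b), the automorphism $\phi^*$ of $\fp$ that acts by $\phi_t^*$ at time $t$ satisfies
\begin{equation}\label{eq:conj}
\phi^*\circ\D_\xi=(\D+Q)\circ\phi^* .
\end{equation}
Now let $\xi$, and hence $\phi_t$, depend on $s$. Since $n\neq0$, there is a unique compactly supported $u(t)\in C^n_\cM$ with $\partial_s\phi_t^*=\phi_t^*\circ X_{u(t)}$. It satisfies $u(0)=0$, so $u\in\fp^0$. Comparing the mixed derivatives of $\phi_t^*$, and differentiating $\phi_t^*Z=\theta$, we get
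\[
\partial_sy=\partial_tu+[y,u],\qquad\partial_sx=[Z,u].
\]
In other words, $\partial_s\xi=\D_\xi u$.

So $\xi_s$ is a gauge path if and only if $\D_\xi(u-\eta)=0$ for a smooth curve $\eta_s\in\fh^0$. By \eqref{eq:conj} and \eqref{eq:K}, the smooth solutions $\eta_s\in\fp^0$ of this equation are given by
\[
\phi^*\eta=\phi^*u-(\D+Q)c,\qquad c_s\in\fp^{-1}\text{ a smooth curve}.
\]
Such an $\eta$ lies in $\fh$ exactly when $\phi_1^*u(1)-Q(c(1))$ vanishes on $\phi_1^{-1}(\cL)$. Here $c_s(1)$ can be any compactly supported curve in $C^{n-1}_\cM$. On the other hand, the identity
\[
\partial_s\phi_1^*G=\{\phi_1^*u(1),\phi_1^*G\},
\]
applied to $G$ in the ideal of $\cL$, shows that $-\phi_1^*u(1)$ generates $s\mapsto\cL_1^{\xi_s}$. By \eqref{eq:gen}, the condition we found says exactly that this isotopy is trivial.

(d) The flow $\phi_t^{-1}$ has the Hamiltonian $G_t=-\phi_t^*y(t)$. The assignment $y\mapsto G$ is an involution that preserves smooth families. By (b), we may therefore view Maurer--Cartan elements as the compactly supported $G_t$ that generate marked deformations. By \eqref{eq:gen}, every marked deformation has such a generator: extend its velocity from the compact trace. So the map is onto, and by (c) it descends to equivalence classes.

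Two generators of the same marked deformation are joined by a line segment of such generators. This segment is a gauge path by (c). Finally, let $\cL_{t,s}$ be a family of marked deformations with $s\mapsto\cL_{1,s}$ trivial. Extend its $t$-velocity from its trace in $\cM\times[0,1]^2$. This gives a smooth family of generators, which is again a gauge path by (c). So the map is injective on classes.
\end{proof}

\subsection{Finite-dimensional reduction, rigidity and stability.}
In this subsection $\cM$ is $\bN$-graded, $n\geq1$ and $|\cL|$ is compact. Each $C^k_\cL$ is then the space of sections of a vector bundle $E^k\to|\cL|$ of finite rank. Let $D=Q|_\cL$, and let $H^k$ be the cohomology of $(C_\cL,D)$. Spaces of functions carry the compact-open $C^\infty$-topology.

We call $\cL$ \emph{transitive} if its anchor is surjective. This means that $D(u)\in\Gamma E^1$ is non-zero at $x$ whenever $u\in C^\infty(|\cL|)$ and $\D u(x)\neq0$.

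\begin{theorem}\label{thm:kur}
Let $\cL$ be transitive. Then each $H^k$ is finite-dimensional, and there are a ball $B\subseteq H^n$ around $0$ and a neighbourhood $\cO$ of $0$ in $C^n_\cL$ with the following property. For every $Q'=X_{\theta'}$, with $\theta'$ sufficiently close to $\theta$ and $\{\theta',\theta'\}=0$, there are a smooth injective family $(f_b)_{b\in B}$ in $C^n_\cL$ and a smooth map $\kappa\colon B\to H^{n+1}$ such that:
\begin{enumerate}
\item $\graph(\D f_b)$ is a $Q'$-submanifold if and only if $\kappa(b)=0$;
\item every $Q'$-submanifold $\graph(\D g)$ with $g\in\cO$ is joined to one of these by a trivial deformation for $Q'$.
\end{enumerate}
If $\theta'=\theta$, then $f_0=0$, and the derivative of $b\mapsto f_b$ at $0$ sends each class to a cocycle representing it.
\end{theorem}

\begin{proof}
The symbol of $D$ at $\D u(x)\neq0$ is multiplication by $D(u)(x)$. This is a non-zero odd generator of the free graded commutative algebra $\bigoplus_kE^k_x$, so the symbol sequence is exact. Thus $(C_\cL,D)$ is an elliptic complex. Choose metrics and identify $H^k$ with the finite-dimensional space of harmonic sections. Let $\Pi_h$, $\Pi_e$ and $\Pi_c$ be the Hodge projections onto the harmonic, exact and coexact sections. Write $W^r$ and $\|\cdot\|_r$ for the Sobolev spaces and norms, and fix an integer $r>\frac12\dim|\cL|+3$.

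\emph{Estimates.} From now on $F$ and $D_f$ are formed with $\theta'$. The map $F$ is a non-linear differential operator of first order, and so it is smooth from $W^r$ to $W^{r-1}$. The operator $D_f$ is linear of first order, and its coefficients are smooth functions of the $1$-jet of $f$. As $\|f\|_r\to0$ and $\theta'\to\theta$, we have $D_f\to D$ in the operator norms $W^1\to W^0$ and $W^r\to W^{r-1}$. The elliptic estimates for $D$ therefore persist. For $f$ in a small $W^r$-ball and $\theta'$ near $\theta$, we get
\begin{align}
\|v\|_1&\leq C\,\|\Pi_eD_fv\|_0&&\text{for coexact sections }v\text{ of }E^n,\label{eq:E1}\\
\|v\|_1&\leq C\,\big(\|D_fv\|_0+|\Pi_hv|\big)&&\text{for sections }v\text{ of }E^{n+1}\text{ with }\Pi_ev=0.\label{eq:E2}
\end{align}
For the same reason,
\begin{equation}\label{eq:E3}
\Pi_eD_f\colon\Pi_cW^r(E^{n-1})\to\Pi_eW^{r-1}(E^n)\quad\text{has a uniformly bounded inverse.}
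\end{equation}

\emph{The family.} Consider the map
\[
W^r(E^n)\to H^n\times\Pi_eW^r(E^n)\times\Pi_eW^{r-1}(E^{n+1}),\qquad f\mapsto\big(\Pi_hf,\ \Pi_ef,\ \Pi_eF(f)\big).
\]
For $\theta'=\theta$ it fixes the origin, and its derivative there is the isomorphism $(\Pi_h,\Pi_e,D)$. Apply the inverse function theorem with $\theta'$ as a parameter. After shrinking the ball, we obtain $\varepsilon>0$ with the following property. For $\theta'$ near $\theta$, $b\in H^n$ with $|b|<\varepsilon$, and exact $\sigma$ with $\|\sigma\|_r<\varepsilon$, there is a unique $f=f(b,\sigma)$ in the ball such that
\[
\Pi_hf=b,\qquad\Pi_ef=\sigma,\qquad\Pi_eF(f)=0,
\]
and it depends smoothly on $(b,\sigma)$.

This $f$ solves $D^*F(f)+DD^*f=DD^*\sigma$. The system is elliptic, because the symbol of its linearisation is close to that of the Laplacian. So $f$ is smooth when $\sigma$ is. By elliptic regularity, the derivative of our map at such an $f$ is invertible in all higher Sobolev spaces too. Smooth families $(b,\sigma)$ therefore give jointly smooth families $f(b,\sigma)$.

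Let $B=\{|b|<\varepsilon\}$, $f_b=f(b,0)$ and $\kappa(b)=\Pi_hF(f_b)$. The family is injective because $\Pi_hf_b=b$, and the last sentence of the theorem follows from the formula for the derivative above. Lemma \ref{lem:HJ}(c) and \eqref{eq:E2} give
\begin{equation}\label{eq:E4}
\|F(f)\|_1\leq C\,|\Pi_hF(f)|\qquad\text{for }f=f(b,\sigma)\text{ with }\sigma\text{ smooth}.
\end{equation}
Together with Lemma \ref{lem:HJ}(a), this proves (a).

\emph{Gauge fixing.} Let $g$ be smooth, with $\|g\|_r$ small and $F(g)=0$. Then $g=f(b_0,\sigma)$, where $b_0=\Pi_hg$ and $\sigma=\Pi_eg$. By \eqref{eq:E3}, there is a unique coexact $\lambda(f)$ with $\Pi_eD_f\lambda(f)=-\sigma$, and it depends smoothly on $f$. Starting at $b_0$, solve the finite-dimensional ODE
\[
\dot b_s=\Pi_hD_{g_s}\lambda_s,\qquad\text{where}\quad g_s=f(b_s,(1-s)\sigma),\quad\lambda_s=\lambda(g_s).
\]
The right-hand side is bounded by $C\|\sigma\|_r$. So the solution exists and stays in $B$ for $s\in[0,1]$, provided that $g$ lies in a small neighbourhood $\cO$, which can be chosen independently of $\theta'$. The curve $g_s$ is jointly smooth. So is $\lambda_s$, since it solves the elliptic equation $(D^*D_{g_s}+DD^*)\lambda_s=-D^*\sigma$.

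Put $e_s=\dot g_s-D_{g_s}\lambda_s$ and $k_s=\Pi_hF(g_s)$. We show that both vanish. By construction $\Pi_he_s=\Pi_ee_s=0$, so $e_s$ is coexact. By Lemma \ref{lem:HJ}(c),
\begin{equation}\label{eq:dF}
\partial_sF(g_s)=D_{g_s}e_s+D_{g_s}^2\lambda_s,
\end{equation}
and $D_{g_s}^2\lambda_s$ is obtained by applying a first-order linear operator with smooth coefficients to $F(g_s)$. In what follows the constants may depend on the curve, but not on $s$. From \eqref{eq:E4} we get $\|D_{g_s}^2\lambda_s\|_0\leq C|k_s|$. The exact part of \eqref{eq:dF} vanishes, so \eqref{eq:E1} gives $\|e_s\|_1\leq C|k_s|$. The harmonic part of \eqref{eq:dF} then gives $|\dot k_s|\leq C|k_s|$.

Since $k_0=0$, Gr\"onwall's inequality yields $k_s=0$. Therefore $F(g_s)=0$ and $\dot g_s=D_{g_s}\lambda_s$ for all $s$. By Lemma \ref{lem:HJ}(b), this is a trivial deformation from $g_0=g$ to $g_1=f_{b_1}$.
\end{proof}

\begin{corollary}\label{cor:rigid}
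Let $\cL$ be a transitive Lagrangian $NQ$-submanifold with compact body, with $n\geq1$.
\begin{enumerate}
\item If $H^n=0$, every sufficiently small deformation of $\cL$ is the image of $\cL$ under the flow of a time-dependent $Q$-exact Hamiltonian.
\item If $H^{n+1}=0$, every class in $H^n$ is tangent to a smooth curve of deformations. Moreover, for every $\theta'$ sufficiently close to $\theta$ with $\{\theta',\theta'\}=0$, some Lagrangian graph near $\cL$ is invariant under $X_{\theta'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $B=\{0\}$ and $f_0=0$. In (b) we have $\kappa=0$.
\end{proof}

\section{Examples}

We first show that the enlargement of $\fa$ is necessary, and then specialise the results to familiar degrees.

\begin{example}[The algebra $\fa$ does not determine the smooth moduli space]\label{ex:flat}
Let $S\subseteq\bR^k$, $k\geq2$, be a closed set containing $0$. Choose a smooth function $\varphi$ with zero set $S$ that vanishes to infinite order at $0$. For $n\geq2$, let $\cL$ have a point as its body, one coordinate $e$ of degree $1$ and coordinates $c_1,\dots,c_k$ of degree $n$. For $n=1$, use only the $c_i$ and put $e=c_2$. Then $C^n_\cL=\{\sum s_ic_i\}\cong\bR^k$. Let $y_i$ be the degree zero momenta on $T^*[n]\cL$, normalised so that $y=s$ on the graph of $\D\sum s_ic_i$. Put
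\[
\theta=\varphi(y)\,e\,c_1 .
\]
Every term of $\{\theta,\theta\}$ contains the square of an odd coordinate, so $\{\theta,\theta\}=0$.

All brackets of $\fa$ vanish, whatever $S$ is, because $\theta$ is flat along $\cL$. However, $F(\sum s_ic_i)=\varphi(s)\,e\,c_1$. Functions of degree $n-1$ do not involve the $c_i$, so the gauge action is trivial. The moduli space computed by $\fw$ is therefore $S$, which may for instance be a Cantor set. For $n=1$, Sch\"atz used a flat Poisson structure on the plane in the same way \cite{Sch1}.
\end{example}

\begin{example}[Degree one]
Let $C$ be a coisotropic submanifold of a Poisson manifold $(X,\Pi)$, and let $\cL=N^*[1]C\subseteq T^*[1]X$. Then $\fw$ has finitely many brackets, and its Maurer--Cartan set is exactly the set of coisotropic sections of a tubular neighbourhood of $C$.

Transitivity means that $\Pi^\sharp(N^*C)=TC$. It holds when $C$ is a Lagrangian submanifold of a symplectic leaf. Suppose that such a $C$ is compact. By Corollary \ref{cor:rigid}, it is rigid under Hamiltonian isotopies if the Lie algebroid cohomology $H^1(N^*C)$ vanishes. It persists as a coisotropic submanifold for all nearby Poisson structures if $H^2(N^*C)=0$. When $C$ is a point, this is the known criterion for the stability of a zero of $\Pi$, see \cite{CrF}.
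\end{example}

\begin{example}[Stability needs transitivity]\label{ex:unstable}
On $S^1\times\bR^2$, with coordinates $(x,y_1,y_2)$, take $\Pi=y_1\partial_{y_1}\wedge\partial_{y_2}$ and $C=S^1\times\{0\}$. The graph of $(f_1,f_2)\colon S^1\to\bR^2$ is coisotropic exactly when $f_1=0$. Up to sign, $F=D$ is the map $(f_1,f_2)\mapsto f_1$, so $H^2=0$. The bivectors
\[
\Pi_k=\Big((y_1-e^{-k}\sin^kx)\,\partial_{y_1}+\tfrac1k\sin x\,\partial_x\Big)\wedge\partial_{y_2}
\]
are Poisson, being products of commuting vector fields, and they converge to $\Pi$ in $C^\infty$. A graph is coisotropic for $\Pi_k$ if and only if
\[
f_1-\tfrac1k\sin x\,f_1'=e^{-k}\sin^kx .
\]
Compare Taylor coefficients at $x=0$. Those of $f_1$ of order less than $k$ must vanish, and in order $k$ the equation reads $0=e^{-k}$. So no $\Pi_k$ admits a smooth coisotropic graph.
\end{example}

\begin{example}[Degree two]
For $n=2$, Lagrangian $NQ$-submanifolds are the Dirac structures with support in a Courant algebroid, see \cite[\S5]{CS}. Theorem \ref{thm:main} describes their smooth deformations, including those that move the support. Theorem \ref{thm:kur} applies when the support is compact and the anchor maps the Dirac structure onto the tangent bundle of the support.
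\end{example}

\begin{example}[Degree minus one]
Let $\cM=T^*[-1]X$ and $\theta\in C^\infty(X)$. The conormal bundle $N^*[-1]C$ is a $Q$-submanifold exactly when $\theta$ is locally constant on $C$. The constant may change under deformation, which is why we divide by locally constant functions when $n=-1$. Theorem \ref{thm:main} describes the nearby submanifolds on which $\theta$ is locally constant, up to the flows of the vector fields $\iota_{\D\theta}h$, where $h$ is a time-dependent bivector field.
\end{example}

\appendix
\section{Conventions on $L_\infty$-algebras}\label{app}

We use the symmetric convention. An $L_\infty$-structure on a graded vector space $V$ consists of graded symmetric maps $m_k\colon\mathrm{Sym}^kV\to V$ of degree one, $k\geq1$, satisfying the higher Jacobi identities. This is an $L_\infty[1]$-structure in the terminology of \cite{CS}, and it corresponds to skew brackets on $V[-1]$.

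For a graded commutative algebra $\Lambda$ and $w\in(\Lambda\otimes V)^0$, the \emph{generating series} is
\[
\cF(w)=\sum_{k\geq1}\frac1{k!}\,m_k(w,\dots,w),
\]
read order by order in $w$. All linear maps are extended over $\Lambda$ by the Koszul rule. By polarisation, giving the brackets is the same as giving such a series, naturally in $\Lambda$. Let $\delta$ be the odd derivation on expressions in $w$ that graded commutes with linear maps and satisfies $\delta w=-\cF(w)$. The higher Jacobi identities are equivalent to $\delta^2w=0$, see \cite{Vor1}. An invertible formal substitution of degree zero that fixes the origin transports $\delta$, and its Taylor coefficients form an $L_\infty$-isomorphism.

An element $w\in V^0$ is \emph{Maurer--Cartan} if $\cF(w)=0$. A \emph{gauge path} is a smooth curve $w_s$ of Maurer--Cartan elements such that
\[
\partial_sw_s=\sum_{k\geq0}\frac1{k!}\,m_{k+1}(w_s,\dots,w_s,\lambda_s)
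\]
for a smooth curve $\lambda_s\in V^{-1}$. If $\epsilon\in\Lambda$ has degree one, the right-hand side is the coefficient of $-\epsilon$ in $\cF(w_s+\epsilon\lambda_s)$. Gauge paths generate \emph{gauge equivalence}. For $\fw$ and $\fh$ these sums are finite.

A dgLa $(\fh,\partial)$ gives an $L_\infty$-structure on $\fh[1]$ with $\cF(\xi)=\partial\xi+\frac12[\xi,\xi]$. Its Maurer--Cartan elements lie in $\fh^1$, and the gauge equation is $\dot\xi_s=\partial\eta_s+[\xi_s,\eta_s]$ with $\eta_s\in\fh^0$.

\end{document}
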